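\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{ques}[teo]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{exa}[teo]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\lpH}{\underline{\ell^pH}^1}

\begin{document}

\begin{center}
\Large Vanishing of $\ell^p$-cohomology and random geodesics
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{.5cm}

\centerline{\textsc{Abstract}}

\begin{center}
\parbox{12cm}{\small
A short proof is given of Gournay's theorem that transport amenable groups have no reduced $\ell^p$-cohomology in degree one for $1<p<\infty$. Its tools are the triangle inequality, Markov's inequality and the density of finitely supported functions in $\ell^p$. Almost invariance of the measures serves only to make their atoms small. As a result, the same proof applies to groups with infinitely many finite conjugacy classes, and to wreath products such as $\zz\wr\zz$ and $(\zz/2\zz)\wr\zz^2$, which are not transport amenable.
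\par\medskip\noindent\emph{Mathematics Subject Classification:} 20J06 (primary), 20E22, 43A07, 43A15 (secondary).}
\end{center}

\section{Introduction}\label{s-intro}

Let $G$ be a group with a finite symmetric generating set $S$, and let $E=\{(x,xs)\mid x\in G,\ s\in S\}$ be the edges of its Cayley graph. Write $\D^p(G)$ for the space of functions $f$ on $G$ whose gradient $\nabla f(x,y)=f(y)-f(x)$ lies in $\ell^p(E)$. This note concerns the reduced $\ell^p$-cohomology in degree one,
\[
\lpH(G):=\nabla\D^p(G)\big/\,\overline{\nabla\ell^p(G)}^{\,\ell^p(E)},
\]
about which Gromov \cite[\S8]{Gro} asked the following.

\begin{ques}
Does $\lpH(G)$ vanish whenever $G$ is amenable and $1<p<\infty$?
\end{ques}

Cheeger \& Gromov \cite{CG} settled the case $p=2$, and Tessera \cite{Tes} that of groups with a controlled F{\o}lner sequence. Gournay \cite{Go-trans} replaced Tessera's hypothesis by a bound on a transport cost. For finitely supported probability measures $\xi$ and $\phi$ on $G$, this cost is
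\[
\TC(\xi,\phi):=\min \EE\, d(X,Y),
\]
where $d$ is the distance in the Cayley graph and the minimum is over pairs of random elements $X,Y$ of $G$ with respective laws $\xi,\phi$. Let $\lambda_s\xi(x)=\xi(s^{-1}x)$, so that $\lambda_s\xi$ is the law of $sX$.

\begin{dfn}\label{d-ta}
$G$ is \emph{transport amenable} if, for some $S$, one can find a constant $K$ and finitely supported probability measures $\xi_n$ with
\[
\|\lambda_s\xi_n-\xi_n\|_1\to0\qquad\text{and}\qquad \sup_n\TC(\xi_n,\lambda_s\xi_n)\le K\qquad(s\in S).
\]
\end{dfn}

This is \cite[Definition 1.2]{Go-trans} in the form of \cite[Definition 2.5]{Go-err}. The former uses the left Cayley graph, and $x\mapsto x^{-1}$ turns one convention into the other.

\begin{teo}[{Gournay \cite[Theorem 1.3]{Go-trans}}]\label{t-main}
Every finitely generated transport amenable group $G$ has $\lpH(G)=0$ for all $p\in\,]1,\infty[$.
\end{teo}

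The aim here is to give an elementary proof. It rests on one observation: a random geodesic with bounded mean length and a well spread starting point is unlikely to visit any given vertex, since to do so it must either start nearby or be long. Accordingly, all that is needed of the measures is
\[\tag{T}
\|\xi_n\|_\infty\to0\qquad\text{and}\qquad \sup_n\TC(\xi_n,\lambda_s\xi_n)\le K\qquad(s\in S).
\]
On an infinite group, the measures of Definition \ref{d-ta} satisfy (T).

\begin{teo}\label{t-aver}
Let $\xi_n$ be finitely supported probability measures on $G$ satisfying {\rm(T)}, let $1<p<\infty$ and let $f\in\D^p(G)$. Then the averages $f_n(z):=\sum_x\xi_n(x)f(zx)$ satisfy
\[
f-f_n\in\ell^p(G)\qquad\text{and}\qquad\|\nabla f_n\|_p\to0 .
\]
Hence $\nabla f=\lim_n\nabla(f-f_n)$ lies in the closure of $\nabla\ell^p(G)$, and $\lpH(G)=0$.
\end{teo}

Gournay has given two proofs of Theorem \ref{t-main}. The first \cite[\S\S3--4]{Go-trans} begins with a reduction to bounded $f$, by a lemma of Holopainen \& Soardi on $p$-harmonic functions (a truncation also does this, see \cite[Remark 4.1]{Go-prob}). It then bounds $\nabla f_n$ by Riesz--Thorin interpolation, deduces that $\nabla f_n\to0$ weakly, and passes to convex combinations by the Hahn--Banach theorem. The second \cite[\S\S2 and 4]{Go-err} takes a cycle-free optimal flow, decomposes it into paths of small total mass, and invokes the sublinear growth of cocycles (Thom \cite{Thom}; for $\ell^p$ this goes back to Tessera \cite{Tes}). The proof below needs none of these steps. It works with any $f\in\D^p(G)$ and any couplings of bounded cost, and gives convergence in norm directly.

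The idea of averaging $f$ and summing its gradient along the paths of a transport is taken from \cite{Go-trans}: the function $\tau_n$ of \S\ref{s-proof} is a vertex version of the ``flattened'' measure there. Averages of this kind were used earlier by Cornulier, Tessera \& Valette \cite{CTV} and in \cite{Tes}. Flows which tend to $0$ also drive Gournay's vanishing results based on random walks, see \cite[\S3]{Go-cuts} and \cite[Theorem C]{Go-prob}. The closest precedent of the observation above is the remark in \cite[\S3.1]{Go-cuts} that, once its cycles are removed, a flow from $\xi$ to $\phi$ is bounded by $\frac12\|\xi-\phi\|_1$ on each edge. What appears to be new is inequality \eqref{e-key}, which requires neither a modification of the transport nor that the two measures be close.

This has some consequences beyond brevity. Groups with infinitely many finite conjugacy classes, treated by Kappos \cite{Kap} and by a separate argument in \cite[Theorem 3.2]{Go-trans}, satisfy (T). So do the wreath products of \cite[\S5]{Go-trans}, most of which turned out not to be transport amenable \cite[Theorem A]{Go-err}. The vanishing of their reduced $\ell^p$-cohomology is known by other methods (see \cite[\S1]{Go-err}), but Example \ref{ex-wreath} shows that a transport argument reaches them after all. Finally, \eqref{e-key} removes the hypothesis of superreflexivity from the result of \cite[Theorem B(b)]{Go-err} on mixing representations.

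Theorems \ref{t-main} and \ref{t-aver} are proved in \S\S\ref{s-not}--\ref{s-proof}, and these consequences in \S\S\ref{s-ex}--\ref{s-ban}. No proof relies on a result from the references.

\section{Notations}\label{s-not}

Functions are real or complex valued. The word length is $|\cdot|$, so that $d(x,y)=|x^{-1}y|$, and every ball of radius $R$ has the same finite cardinality $|B_R|$. For each $x,y\in G$ fix a geodesic from $x$ to $y$, and let $[x,y[$ be the set of its vertices other than $y$. This set has $d(x,y)$ elements.

The right translations $\rho_xf(z)=f(zx)$ are isometries of $\ell^p(G)$, with $\rho_x\rho_y=\rho_{xy}$ and $\|\nabla f\|_p^p=\sum_{s\in S}\|\rho_sf-f\|_p^p$. The \emph{slope} of $f$ is the function $u:=\max_{s\in S}|\rho_sf-f|$; it satisfies $\|u\|_p\le\|\nabla f\|_p$. Summing $|\rho_{vs}f-\rho_vf|\le\rho_vu$ over the edges $(v,vs)$ of a geodesic gives the pointwise inequality
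\begin{equation}\label{e-path}
|\rho_yf-\rho_xf|\le\sum_{v\in[x,y[}\rho_vu .
\end{equation}
In particular $\|\rho_yf-f\|_p\le|y|\,\|\nabla f\|_p$, which also shows that $\lpH(G)$ does not depend on $S$.

\section{A criterion for convergence in $\ell^p$}\label{s-crit}

The following standard fact is the only place where $1<p<\infty$ is used.

\begin{lem}\label{l-conv}
Let $\tau_n$ be finitely supported functions on $G$ with $\|\tau_n\|_1\le K$ and $\|\tau_n\|_\infty\to0$. If $1<p<\infty$ and $u\in\ell^p(G)$, then $\big\|\sum_v\tau_n(v)\rho_vu\big\|_p\to0$.
\end{lem}

\begin{proof}
The operators $T_n=\sum_v\tau_n(v)\rho_v$ have norm at most $K$, and the Dirac masses span a dense subspace of $\ell^p(G)$. So it suffices to take $u=\delta_w$. Then $T_nu(z)=\tau_n(z^{-1}w)$, and $\|T_nu\|_p^p=\|\tau_n\|_p^p\le K\|\tau_n\|_\infty^{p-1}\to0$.
\end{proof}

\section{Proof of Theorems \ref{t-main} and \ref{t-aver}}\label{s-proof}

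\begin{proof}[Proof of Theorem \ref{t-aver}]
Let $u\in\ell^p(G)$ be the slope of $f$. By \eqref{e-path}, the finite sum $f_n-f=\sum_x\xi_n(x)(\rho_xf-f)$ is in $\ell^p(G)$.

Fix $s\in S$. Choose $X_n,Y_n$ with laws $\xi_n,\lambda_s\xi_n$ and $\EE\,d(X_n,Y_n)\le K$, and let
\[
\tau_n(v):=\PP\big(v\in[X_n,Y_n[\,\big),\qquad\text{so that}\qquad\|\tau_n\|_1=\EE\,d(X_n,Y_n)\le K .
\]
Let $R>0$. If $v\in[X_n,Y_n[$, then $d(X_n,v)\le R$ or $d(X_n,Y_n)>R$. By Markov's inequality,
\begin{equation}\label{e-key}
\|\tau_n\|_\infty\le|B_R|\,\|\xi_n\|_\infty+K/R .
\end{equation}
Letting $n\to\infty$ and then $R\to\infty$ gives $\|\tau_n\|_\infty\to0$.

Now $f_n=\EE\,\rho_{X_n}f$ and $\rho_sf_n=\EE\,\rho_{sX_n}f=\EE\,\rho_{Y_n}f$. Taking expectations in \eqref{e-path},
\[
|\rho_sf_n-f_n|\le\EE\,|\rho_{Y_n}f-\rho_{X_n}f|\le\sum_v\tau_n(v)\rho_vu .
\]
The right-hand side tends to $0$ in $\ell^p(G)$ by Lemma \ref{l-conv}. As $S$ is finite, $\|\nabla f_n\|_p\to0$.
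\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
If $G$ is finite, then $\D^p(G)=\ell^p(G)$ and there is nothing to prove. If $G$ is infinite, then from any $x_0\in G$ one can reach a point outside the support of $\xi_n$ through distinct points $x_{i+1}=s_i^{-1}x_i$, with $s_i\in S$. Telescoping gives $\xi_n(x_0)=\sum_i(\xi_n-\lambda_{s_i}\xi_n)(x_i)$, whence
\begin{equation}\label{e-atom}
\|\xi_n\|_\infty\le\sum_{s\in S}\|\lambda_s\xi_n-\xi_n\|_1\to0 .
\end{equation}
So (T) holds, and Theorem \ref{t-aver} applies.
\end{proof}

\section{Examples}\label{s-ex}

In both examples below, (T) holds for measures which are invariant, or almost invariant, under conjugation. The groups need not be amenable.

\begin{exa}\label{ex-fc}
Suppose $G$ has infinitely many finite conjugacy classes. Let $\xi_n$ be uniform on the union of $n$ of them, so that $\|\xi_n\|_\infty\le1/n$. If $X$ has law $\xi_n$, then $Y=Xs$ has the same law as $(sXs^{-1})s=sX$, and $d(X,Y)\le1$. Thus (T) holds with $K=1$. \hfill$\Diamond$
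\end{exa}

\begin{exa}\label{ex-wreath}
Let $G=H_0\wr H$, where $H_0\neq\{e\}$ and $H$ have finite symmetric generating sets $S_0$ and $S_H$. Suppose $H$ is infinite and has a controlled F{\o}lner sequence: there are a constant $C$, radii $1\le r_n\to\infty$ and non-empty sets $A_n\subset H$ of elements of length at most $r_n$ with
\[
|tA_n\,\Delta\,A_n|\le C|A_n|/r_n\qquad(t\in S_H).
\]
For Abelian $H$, boxes will do. By \eqref{e-atom}, applied in $H$ to the uniform measure on $A_n$, one has $|A_n|\to\infty$.

View $H_0$ as the lamp group at the identity of $H$, and take $S=S_0\cup S_H$. The subgroups $hH_0h^{-1}$, for distinct $h\in H$, commute with each other and intersect trivially. Fix $a\in S_0\setminus\{e\}$ and put $a_h=hah^{-1}$. These elements are distinct and $|a_h|\le2|h|+1$. Let $\xi_n$ be uniform on $\{a_h\mid h\in A_n\}$; in words, a single lamp is lit, at a random place of $A_n$. (These are the measures commonly used to show that $G$ is inner amenable.) Then $\|\xi_n\|_\infty=1/|A_n|\to0$, and the costs are bounded as follows.
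\begin{itemize}
\item For $s\in S_0$, send $a_h$ to $sa_h$. The distance is $|a_h^{-1}sa_h|$, which equals $|s|$ if $h\neq e$ and is at most $3$ if $h=e$. So $\TC(\xi_n,\lambda_s\xi_n)\le3$.
\item For $t\in S_H$, one has $ta_h=a_{th}t$, so $\lambda_t\xi_n$ is uniform on $\{a_kt\mid k\in tA_n\}$. Take a bijection $\varphi:A_n\to tA_n$ which is the identity on $A_n\cap tA_n$, and send $a_h$ to $a_{\varphi(h)}t$. The distance is at most $1$ if $\varphi(h)=h$. The other $h$ form a proportion at most $C/r_n$ of $A_n$, and for them the distance is at most $(2r_n+1)+(2r_n+3)+1\le9r_n$. So $\TC(\xi_n,\lambda_t\xi_n)\le1+9C$.
\end{itemize}
Hence (T) holds. This covers $H_0\wr\zz^k$ for every finitely generated $H_0\ne\{e\}$ and every $k\ge1$. \hfill$\Diamond$
\end{exa}

\section{Mixing Banach representations}\label{s-ban}

Let $\pi$ be a representation of $G$ by bounded operators on a Banach space $V$. It is \emph{strongly mixing} if $x\mapsto\alpha(\pi(x)w)$ tends to $0$ at infinity for all $w\in V$ and $\alpha\in V^*$. A cocycle is a map $b:G\to V$ with $b(xy)=b(x)+\pi(x)b(y)$. One writes $H^1_{\mathrm{red}}(G,\pi)=0$ if every cocycle is a limit of coboundaries $x\mapsto w-\pi(x)w$, in norm at each $x\in G$. By the cocycle identity, it is enough to check this convergence for $x\in S$.

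For transport amenable $G$ and superreflexive $V$, the next statement is \cite[Theorem B(b)]{Go-err}. The passage from weak to norm approximation at the end of the proof is as in \cite[\S3]{Go-trans} and Chifan \& Sinclair \cite{CS}.

\begin{teo}\label{t-ban}
If $G$ carries finitely supported probability measures $\xi_n$ satisfying {\rm(T)}, then $H^1_{\mathrm{red}}(G,\pi)=0$ for every strongly mixing representation $\pi$ on any Banach space $V$.
\end{teo}

\begin{proof}
Let $b$ be a cocycle and $w_n=\sum_x\xi_n(x)b(x)$. Fix $s\in S$ and take $X_n$, $Y_n$ and $\tau_n$ as in \S\ref{s-proof}. By the cocycle identity,
\[
b(s)+\pi(s)w_n-w_n=\EE\,b(sX_n)-\EE\,b(X_n)=\EE\big(b(Y_n)-b(X_n)\big).
\]
Let $\alpha\in V^*$. Since $b(vt)-b(v)=\pi(v)b(t)$, the slope of $\alpha\circ b$ is $u(v)=\max_{t\in S}|\alpha(\pi(v)b(t))|$, which tends to $0$ at infinity. Evaluate \eqref{e-path} for $\alpha\circ b$ at the identity and take expectations. For every finite $F\subset G$, this gives
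\[
\big|\alpha\big(b(s)+\pi(s)w_n-w_n\big)\big|\le\sum_v\tau_n(v)u(v)\le\|\tau_n\|_\infty\sum_{v\in F}u(v)+K\sup_{v\notin F}u(v).
\]
Letting $n\to\infty$ and then enlarging $F$ shows that $w_n-\pi(s)w_n\to b(s)$ weakly. So $(b(s))_{s\in S}$ lies in the weak closure of the linear subspace $\{(w-\pi(s)w)_{s\in S}\mid w\in V\}$ of $V^S$. By the Hahn--Banach theorem, it lies in the norm closure.
\end{proof}

Together with Example \ref{ex-wreath}, this proves the vanishing for mixing $L^p$-representations of $H_0\wr\zz^k$ ($1<p<\infty$) which was announced in \cite[\S1]{Go-trans} and withdrawn in \cite[\S1]{Go-err}.

\end{document}
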